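\documentclass[prd,amsfonts,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,bm}
\begin{document}
\title{Exact limits on asymmetry and exclusiveness in cosmological
particle production}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A rotating Majorana mass creates the two helicities in unequal numbers.
The effect has been attributed to exclusive production at Landau-Zener
crossings. We determine how far this mechanism can go, without WKB or
perturbative approximations. We find all the spectra that a motion of
duration $T$ can produce, and the largest asymmetry at each momentum.
If one helicity is filled at momentum $k$, the occupation number of the
other reaches at least $e^{-\pi kT}$, to exponential accuracy. If the mean
square of the mass does not exceed its vacuum value $m_0^2$, it also
reaches $e^{-c_*m_0T}$ with $c_*\simeq3.453$, however fast the motion is.
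Each constant is optimal in its class of motions. Exactly exclusive
production is impossible if the motion starts or ends exponentially.
It is possible for pure rotations with slower tails, even with occupation
numbers arbitrarily close to one.
\end{abstract}
\maketitle

\section{Introduction}

In 1997, Dolgov, Freese, Rangarajan and Srednicki calculated the baryon
number created by a small oscillation of the phase of a Yukawa
interaction~\cite{DFRS}. Their calculation descends from spontaneous
baryogenesis~\cite{CK} and is perturbative. Non-perturbative asymmetries
were later studied for an axion coupled to fermions~\cite{AS} and for a
rotating Majorana mass~\cite{EM18}.

Enomoto and Matsuda~\cite{EM} explained the asymmetry by combining the exact
WKB analysis with the Landau-Zener model. In their picture production is
``exclusive'', because the rotation brings two levels to a crossing for
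only one helicity. They also found that the asymmetry disappears as
$k\to0$, and they noticed that the other helicity is still produced at a
reduced rate. Recent studies~\cite{Fu,Deng} treat further backgrounds by
WKB or numerical methods. All these calculations concern particular
motions, and they leave three questions open. How large can the asymmetry
be? How small can the unwanted helicity be made? Can it vanish exactly?
In this paper we answer these questions.

The closest results we know come from two other subjects. For the Schwinger
effect, the inverse problem has been studied numerically~\cite{Heb}, and
there are solitonic fields that create no pairs at one chosen
momentum~\cite{Ahm}. For the Zakharov-Shabat system~\cite{ZS}, pulses of
finite duration are known to correspond to band-limited scattering
data~\cite{SLR,Vaibhav,Shep}. In our language this is the case of zero
initial and final mass. We need a nonzero mass, for which the vacuum itself
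depends on the momentum.

\subsection{The Landau-Zener model and the signed momentum}

As in Ref.~\cite{EM}, we neglect the expansion of the Universe during the
motion. For a Majorana fermion with complex mass $m(t)$, the mode functions
$\Psi=(u_k^s,s\,v_k^s)^t$ of helicity $s=\pm1$ obey
\begin{equation}
i\frac{d\Psi}{dt}=\begin{pmatrix}p&m^*(t)\\ m(t)&-p\end{pmatrix}\Psi,
\qquad p\equiv-sk. \label{eom}
\end{equation}
The occupation number $n(p)$ is the probability of a transition between the
two energy eigenstates. Thus
\begin{equation}
n_k^-=n(k),\qquad n_k^+=n(-k).
\end{equation}
{\bf The two helicities are two halves of one analytic function of $p$.}
We will therefore work in the complex momentum plane, where no knowledge of
the Stokes lines is needed.

By a {\it motion of duration $T$} we mean a mass equal to $m_0>0$ for
$t<0$, equal to $m_0e^{i\theta_e}$ for $t>T$, and square integrable in
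between. The final phase $\theta_e$ is free. A {\it pure rotation} has
$m=m_0e^{i\theta(t)}$ at all times. We call $s=+1$ the unwanted helicity,
and write
\begin{equation}
\omega=\sqrt{p^2+m_0^2},\qquad \epsilon=\sup_{k\ge0}n_k^+ .
\end{equation}
The replacement $m\to m^*$ exchanges the helicities.

For an entire function $g$ we put $g^\sharp(p)=\overline{g(\bar p)}$, and we
call $g$ real if $g=g^\sharp$. ``Type'' always means exponential type.
The bounds are derived in the next section, and the motions that approach
them are constructed in the appendices.

\section{Asymmetry and exclusiveness in cosmological particle production}

\subsection{Majorana fermion with time-dependent mass (basic calculation)}
\label{sec-basic}

Let $U(p)$ be the propagator of Eq.~(\ref{eom}) from $0$ to $T$, and define
\begin{equation}
S(p)=e^{i\theta_e\sigma_3/2}U(p)=u_0-i\bm u\cdot\bm\sigma .
\end{equation}
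The prefactor rotates the final Hamiltonian into the initial one,
$H_0=p\sigma_3+m_0\sigma_1$. The functions $u_\mu(p)$ are real and entire.
They are $O(e^{T|{\rm Im}\,p|})$, and their squares add up to one.
The Dyson series shows that $u_1$ and $u_2$ are square integrable on the real
axis (Appendix~\ref{app-dyson}).

The transition probability is the square of the part of $\bm u$ perpendicular
to $(m_0,0,p)$. With $w=pu_1-m_0u_3$ and $z=m_0u_1+pu_3$, we have
\begin{equation}
\omega^2n=w^2+\omega^2u_2^2,\qquad
\omega^2(1-n)=z^2+\omega^2u_0^2 . \label{squares}
\end{equation}
Every spectrum therefore satisfies
\begin{equation}
0\le n\le1,\qquad \int_{-\infty}^{\infty}n\,dp<\infty,\qquad
(p^2+m_0^2)\,n(p)\ \text{is entire of type at most }2T. \label{range}
\end{equation}
In Appendix~\ref{app-inverse} we construct a motion from any such function.

{\bf Result 1. A pair $(n_k^+,n_k^-)$ is produced by a motion of duration $T$
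if and only if the conditions (\ref{range}) hold.}

\subsection{Majorana fermion with time-dependent mass (the largest asymmetry)}

The angle $d(x,y)=\arccos|x^\dagger y|$ is a distance between normalized
states. If $e_\pm(p)$ are the eigenstates of $H_0$, then
\begin{equation}
\arccos\sqrt n=d(e_+,Se_-)=d(e_-,Se_+).
\end{equation}
Let us compare $p=k$ with $p=-k$. Since $\|\partial_pS\|\le T$ for real $p$,
the change of $S$ moves a state by at most $2kT$. With
$\chi(p)=\arctan(p/m_0)$, the state $e_\pm(k)$ is at distance $\chi(k)$ from
$e_\pm(-k)$, and at distance $\pi/2-\chi(k)$ from $e_\mp(-k)$. Hence
$\arccos\sqrt n$ changes by at most $2kT+\min(2\chi,\pi-2\chi)$.
The inequality $|\cos^2x-\cos^2y|\le|\sin(x-y)|$ turns this into an upper
bound on the asymmetry.

To approach the bound, take
\begin{equation}
n(p)=\Big(\frac{\sin\delta p}{\delta p}\Big)^2
\sin^2\Big(\tau p+\chi(p)+\frac{\pi}{4}\Big),\qquad |\tau|+\delta\le T .
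\end{equation}
This satisfies Eq.~(\ref{range}), because $\omega\cos\chi=m_0$ and
$\omega\sin\chi=p$. As $\delta\to0$ its asymmetry tends to
$\sin(2\tau k+2\chi(k))$, and the maximum over $\tau$ equals the upper bound.

{\bf Result 2. The supremum of the asymmetry over motions of duration $T$ is}
\begin{equation}
\sup|n_k^--n_k^+|=\sin\min\Big\{\frac{\pi}{2},\
2kT+\arcsin\frac{2km_0}{k^2+m_0^2}\Big\}. \label{envelope}
\end{equation}
This is the sharp form of the observation of Ref.~\cite{EM} that the
asymmetry is lost at small $k$.

\subsection{Majorana fermion with time-dependent mass (the unwanted helicity)}

If $\epsilon=0$, analyticity gives $n\equiv0$. If $\epsilon=1$, the bounds
below are trivial. Otherwise we define $\kappa>0$ by
\begin{equation}
\epsilon=e^{-\pi\kappa T}.
\end{equation}
We use a harmonic majorant of the Akhiezer-Levin kind~\cite{EY}.
Let $\Omega$ be the $p$ plane cut along $(-\infty,0]$ and $[\kappa,\infty)$.
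It is parametrized by $p=\frac{\kappa}{2}(1+\cos\phi)$ with
$0<{\rm Re}\,\phi<\pi$. Define
\begin{equation}
\zeta=\sqrt{\frac{p}{\kappa-p}}=\cot\frac{\phi}{2},\qquad
G_\kappa(p)={\rm Re}\int_\kappa^p\frac{dq}{\zeta(q)}
=-\frac{\kappa}{2}{\rm Re}(\phi-\sin\phi). \label{defG}
\end{equation}
The function $G_\kappa$ is harmonic in $\Omega$ and equals
$|{\rm Im}\,p|+O(1)$. Its value is $-\pi\kappa/2$ on the left cut and $0$ on
the right cut. Therefore $n\le e^{2TG_\kappa}$ on both cuts.

In $\Omega$, the function $n$ has at most simple poles at $p=\pm im_0$.
The variable $\zeta$ maps $\Omega$ onto the right half-plane. With
$\zeta_0=\zeta(im_0)$, the poles are removed by dividing by
\begin{equation}
\Pi(p)=\left|\frac{(\zeta+\zeta_0)(\zeta+\bar\zeta_0)}
{(\zeta-\zeta_0)(\zeta-\bar\zeta_0)}\right|,
\end{equation}
which equals one on the cuts. Now $\log(|n|/\Pi)-2TG_\kappa$ is subharmonic,
bounded above, and not positive on the boundary. The maximum principle gives
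\begin{equation}
|n(p)|\le\Pi(p)\,e^{2TG_\kappa(p)}\qquad(p\in\Omega). \label{major}
\end{equation}

For $0<k<\kappa$ the variable $\zeta$ is positive. Since
$\arg\zeta_0>\pi/4$, we have $\Pi\le\cot^2(\pi/8)<6$. Thus
\begin{equation}
n_k^-\le6\exp\Big(-2T\int_k^\kappa\sqrt{\frac{\kappa}{q}-1}\,dq\Big)
\le6\exp\Big(-\frac{4T(\kappa-k)^{3/2}}{3\sqrt\kappa}\Big).
\end{equation}
Put $\Lambda=\log(6/n_k^-)$ and $x=(\kappa-k)T$. If $x>0$, the last
inequality gives $x^3\le\Lambda^2(kT+x)$. In all cases it follows that
$x\le\Lambda+(\Lambda^2kT)^{1/3}$.

{\bf Result 3. Every motion of duration $T$ obeys, for every $k>0$,}
\begin{equation}
\epsilon\ge\exp\Big[-\pi\big(kT+(\Lambda^2kT)^{1/3}+\Lambda\big)\Big],
\qquad\Lambda=\log\frac{6}{n_k^-}. \label{pibound}
\end{equation}
{\bf Conversely, for every $m_0$ there are motions with $n_k^-=1$ and
$\epsilon=\exp[-\pi kT+O((kT)^{1/3})]$ as $kT\to\infty$.}

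The converse is proved in Appendix~\ref{app-pi}. The spectrum used there is
the square of a Coulomb wave function, and $e^{-\pi kT}$ is its Gamow factor.

The same exponent bounds the number density $N^+=\int k^2n_k^+dk/2\pi^2$.
Consider the points within a distance
$r=\min\{m_0/2,\,1/(T+\kappa T^2)\}$ of the left cut. There $\Pi$ is bounded by
an absolute constant, because $\log\Pi$ is a sum of two Green functions, which
only increase when the right cut is removed. Also
$|\nabla G_\kappa|\le1+\sqrt{\kappa/|p|}$. Equation~(\ref{major}) therefore
gives $|n|\le C\epsilon$ at these points. By Cauchy's estimate,
$n\ge\epsilon/2$ on an interval of the cut of length proportional to $r$.
Hence $N^+\ge{\rm const}\cdot\epsilon\,r^3$.

\subsection{Majorana fermion with time-dependent mass (rotation of the phase)}
\label{sec-rot}

Result 3 suggests that one can suppress the unwanted helicity at will by
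rotating faster, so that the crossing occurs at larger $k$. We now show
that this fails whenever
\begin{equation}
\frac1T\int_0^T|m|^2dt\le m_0^2 . \label{rms}
\end{equation}
This condition holds for all pure rotations, and for walls in which the
modulus dips.

We need a trace formula. Such formulas are standard for nonzero boundary
conditions~\cite{BK}, and we derive the version required here.
Let $\varpi=p\sqrt{1+m_0^2/p^2}$. It maps the domain
$D=\{{\rm Im}\,p>0\}\setminus(0,im_0]$ onto the upper half-plane. Consider
\begin{equation}
{\cal A}(\varpi)=e^{i\varpi T}\Big(u_0-\frac{iz}{\varpi}\Big).
\end{equation}
By Eq.~(\ref{squares}), $|{\cal A}|^2=1-n(p)$ for real $|\varpi|>m_0$.
For $0<x<m_0$, the points $\varpi=\pm x$ are the two sides of the slit at
$p=iy_x$, where $y_x=\sqrt{m_0^2-x^2}$. There
$|{\cal A}(x){\cal A}(-x)|=|1-n(iy_x)|$.

By Appendix~\ref{app-dyson}, ${\cal A}\to e^{i\theta_e/2}$ uniformly at
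infinity. At $p=iy$ we have $u_0-iz/\varpi=S_{11}+o(e^{Ty}/y)$.
Equation~(\ref{asym}) then gives
\begin{equation}
\log|{\cal A}(iY)|=-\frac1{2Y}\int_0^T(|m|^2-m_0^2)\,dt+o(1/Y).
\end{equation}
The function ${\cal A}$ is meromorphic on the Riemann surface of $\varpi$.
It therefore has finitely many zeros $\varpi_j$ in the upper half-plane, and
$\log|{\cal A}|$ has finitely many logarithmic singularities on the boundary.
We divide ${\cal A}$ by $\prod_j(\varpi-\varpi_j)/(\varpi-\bar\varpi_j)$ and
write the logarithm of the modulus as a Poisson integral. The terms of order
$1/Y$ give
\begin{equation}
\pi\int_0^T(|m|^2-m_0^2)\,dt
=\int_{-\infty}^\infty\frac{|p|}{\omega}\log\frac1{1-n}\,dp
-2\int_0^{m_0}\log|1-n(iy_x)|\,dx+4\pi\sum_j{\rm Im}\,\varpi_j .
\label{trace}
\end{equation}

We measure the total production by
\begin{equation}
J=\int_{m_0}^\infty(n_k^++n_k^-)\,d\omega ,
\end{equation}
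which is at most the first term on the right of Eq.~(\ref{trace}).
Let $M^2$ be the maximum of $|\omega^2n|$ on the slit, where $\omega^2=x^2$.
Under the condition (\ref{rms}) we find
\begin{equation}
J\le2\int_0^\infty\log\Big(1+\frac{M^2}{x^2}\Big)dx=2\pi M .
\end{equation}
Thus production at any momentum forces $n$ to be sizable on the slit, which
lies within a distance $m_0$ of the unwanted half-line.

We estimate $M$ from Eq.~(\ref{major}). On the slit, $|\zeta|\le|\zeta_0|$
and $|\kappa-p|\le|\kappa-im_0|$. The identity
\begin{equation}
\zeta^2-\zeta_0^2=\frac{\kappa(p-im_0)}{(\kappa-p)(\kappa-im_0)}
\end{equation}
and its analogue for $\bar\zeta_0$ give
$|\omega^2|\,\Pi\le16m_0^2(1+m_0^2/\kappa^2)$. Moreover $G_\kappa(iy)$
increases with $y$, since ${\rm Im}\,\zeta>0$. Hence
\begin{equation}
J\le8\pi m_0\sqrt{1+m_0^2/\kappa^2}\;e^{TG_\kappa(im_0)}. \label{Jbound}
\end{equation}
At $p=im_0$, the angle $\xi={\rm Re}\,\phi$ satisfies
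$\kappa\sin^2\xi=-2m_0\cos\xi$, and Eq.~(\ref{defG}) gives
$G_\kappa=m_0/\sin\xi-\kappa\xi/2$. The first relation is the stationarity
condition for this convex function of $\xi$, so
\begin{equation}
G_\kappa(im_0)=\min_{0<\xi<\pi}\Big(\frac{m_0}{\sin\xi}-\frac{\kappa\xi}{2}\Big).
\end{equation}
Let $\xi_*\simeq2.029$ maximize $\xi\sin\xi$ on $(0,\pi)$, and define
\begin{equation}
c_*=\frac{2\pi}{\xi_*\sin\xi_*}\simeq3.453,\qquad
\kappa_*=\frac{c_*m_0}{\pi}.
\end{equation}
Then $G_{\kappa_*}(im_0)=0$. For $\kappa\ge\kappa_*$, the choice $\xi=\xi_*$
gives $G_\kappa(im_0)\le-(\kappa-\kappa_*)$. By Eq.~(\ref{Jbound}), either
$\kappa\le\kappa_*$ or $J\le35m_0e^{-(\kappa-\kappa_*)T}$.

{\bf Result 4. Every motion of duration $T$ that satisfies Eq.~(\ref{rms}),
and in particular every pure rotation, obeys}
\begin{equation}
\epsilon\ge\min\Big\{1,\Big(\frac{J}{35m_0}\Big)^{\pi}\Big\}\,e^{-c_*m_0T}.
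\label{cbound}
\end{equation}
{\bf In the class (\ref{rms}), $c_*$ cannot be replaced by a smaller number.}

The last statement is proved in Appendix~\ref{app-c}. Note that neither the
angle nor the speed of the rotation appears in Eq.~(\ref{cbound}).

\subsection{Majorana fermion with time-dependent mass (infinite duration)}

The wall $\theta=A/(1+e^{-at})$ of Ref.~\cite{EM} never stops exactly.
To include such motions, write $m=(m_0+\delta m)e^{i\theta}$ with real
integrable $\delta m$ and $\dot\theta$. The Hamiltonian for
$e^{i\theta\sigma_3/2}\Psi$ is
\begin{equation}
H_0+V(t),\qquad V=-\tfrac12\dot\theta\,\sigma_3+\delta m\,\sigma_1 .
\label{rotframe}
\end{equation}
We say that the motion starts exponentially if
$\int_{-\infty}^0e^{\gamma|t|}\|V\|dt<\infty$ for some $\gamma>0$, and
similarly for its end.

For complex $\varpi$, the vectors $e_+=(\varpi+p,m_0)^t$ and
$e_-=(-m_0,\varpi+p)^t$ satisfy $H_0e_\pm=\pm\varpi e_\pm$.
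Define solutions $e^{i\varpi t}\Phi_\pm$ by the Volterra equations
\begin{equation}
\Phi_\pm(t)=e_--i\int_{\pm\infty}^t
e^{-i(H_0+\varpi)(t-t')}V(t')\Phi_\pm(t')\,dt' .
\end{equation}
The exponential has eigenvalues $1$ and $e^{-2i\varpi(t-t')}$. For
$\varpi\ne0$, the iteration for $\Phi_+$ therefore converges when
${\rm Im}\,\varpi\ge0$. If the motion starts exponentially, the iteration for
$\Phi_-$ converges when $0\le{\rm Im}\,\varpi<\gamma/2$. Hence
\begin{equation}
\beta(\varpi)=\frac{\det(\Phi_-(0),\Phi_+(0))}{2\varpi(\varpi+p)}
\end{equation}
is analytic in this strip. It is continuous up to the real axis, except
possibly at $\varpi=0$.

We have $|\beta|^2=n_k^-$ for $\varpi>m_0$, and $|\beta|^2=n_k^+$ for
$\varpi<-m_0$. By the boundary uniqueness theorem~\cite{Koosis}, $\beta$
vanishes identically if it vanishes on a boundary set of positive measure.
The reversal $V(t)\to V(-t)$ transposes the propagator and preserves $n$, so
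the same conclusion holds for an exponential end.

{\bf Result 5. If a motion starts or ends exponentially and produces any
particles, it produces both helicities at almost every momentum.}

This covers the wall and exponentially damped oscillations. One might expect
that a pure rotation can never be exactly exclusive, since the two helicities
are produced equally at first order in $\theta$. However, Fourier components
of $\theta$ below the threshold $2m_0$ create pairs at second order, with an
amplitude that is odd in the helicity. A small component above the threshold
can cancel this amplitude for one helicity and double it for the other.
In Appendix~\ref{app-exact} we make the cancellation exact and then amplify
the production.

{\bf Result 6. For every $\nu<1$ there is a pure rotation, with $\dot\theta$
integrable and square integrable, such that}
\begin{equation}
n_k^+=0\ \text{ for all }k,\qquad \max_kn_k^->\nu .
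\end{equation}
The number density produced by this rotation is finite, and its helicity
polarization is exactly $100\%$.

\section{Dirac fermions}

A single Dirac fermion gives no net charge. Consider instead the massless
quark and lepton of Refs.~\cite{DFRS,EM}, with the interaction
$m(t)\overline{\psi^l}\psi^q+{\rm h.c.}$ For each momentum and helicity, the
pairs $(\psi^q_L,\psi^l_R)$ and $(\psi^q_R,\psi^l_L)$ obey Eq.~(\ref{eom}).
Two of the four blocks have $p=k$, and two have $p=-k$.

In each block the quark number is $(1+\sigma_3)/2$. Its expectation value in
the upper energy state exceeds that in the lower one by $p/\omega$.
After averaging over the late oscillations, the produced quark number density
is therefore
\begin{equation}
N_q-N_{\bar q}=\int\frac{d^3k}{(2\pi)^3}\,\frac{2k}{\omega}\,[n(k)-n(-k)] .
\end{equation}
Results 1--6 apply with the two helicities replaced by the channels of
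positive and negative quark number. In particular, the supremum of the quark
number per mode is $2k/\omega$ times Eq.~(\ref{envelope}).

\section{Conclusions and discussions}

We have replaced the qualitative picture of exclusive production by exact
statements. For finite duration, Eq.~(\ref{range}) lists all possible
spectra and Eq.~(\ref{envelope}) gives the largest asymmetry.
Equations~(\ref{pibound}) and (\ref{cbound}) give the unavoidable production
of the unwanted helicity. For infinite duration, exact exclusiveness is
possible, but only if neither tail of the motion is exponential.

The bounds hold for arbitrary trajectories in the stated classes, including
those bent by a homogeneous backreaction. The constructions prescribe $m(t)$,
and we have not asked which scalar potentials realize them. Two mathematical
questions also remain. We have proved that $c_*$ is optimal in the class
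(\ref{rms}), but the best constant for strictly constant modulus may be
smaller. We have also not found the fastest decay of $\dot\theta$ that is
compatible with exact exclusiveness.

\appendix
\section{From the spectrum to the motion}
\label{app-inverse}

Spectral factorization followed by layer peeling is the method of
Shinnar and Le Roux~\cite{SLR}; see Refs.~\cite{Vaibhav,Shep} for continuous
pulses. The step needed for a massive vacuum is in Sec.~\ref{app-fact}.
We also prove the peeling step in the form that we use.

\subsection{The Dyson series}
\label{app-dyson}

Write $U=\left(\begin{smallmatrix}a&-b^\sharp\\ b&a^\sharp\end{smallmatrix}\right)$.
The term of order $j$ is
\begin{equation}
(-i)^j\int_{0<t_1<\dots<t_j<T}m(t_1)m^*(t_2)m(t_3)\cdots e^{-ips}\,d^jt,
\qquad s=(-1)^jT+2(t_1-t_2+\cdots).
\end{equation}
It contributes to $a$ for even $j$ and to $b$ for odd $j$, and $|s|\le T$.
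By Young's inequality, its density in $s$ has $L^2$ norm at most
$\|m\|_2\|m\|_1^{j-1}/\lfloor j/2\rfloor!$. Hence
\begin{equation}
a=e^{-ipT}+\int_{-T}^TA(s)e^{-ips}ds,\qquad
b=\int_{-T}^TB(s)e^{-ips}ds,\qquad aa^\sharp+bb^\sharp=1, \label{pair}
\end{equation}
with $A,B\in L^2$. By the Riemann-Lebesgue lemma, both integrals are
$o(e^{T|{\rm Im}\,p|})$ as $|p|\to\infty$. At $p=iy$, the term of order $2j$
in $e^{-Ty}a$ is at most $(\|m\|_2^2/2y)^j$ in modulus. Evaluating the
second-order term as $y\to+\infty$, we find
\begin{equation}
e^{-Ty}a(iy)=1-\frac{\|m\|_2^2}{2y}+o(1/y). \label{asym}
\end{equation}

\subsection{Factorization for a massive vacuum}
\label{app-fact}

Let $g\not\equiv0$ be entire of type at most $T$. We claim that there are real
entire functions $X,Y$ of type at most $T$ with
\begin{equation}
X^2+\omega^2Y^2=gg^\sharp,\qquad
X+i\varpi Y=g\,r\quad\text{for large }|p|, \label{fact}
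\end{equation}
where $r$ is analytic at infinity and $rr^\sharp=1$. If $g$ has no zeros in the
open upper half-plane, we claim also that $X+i\varpi Y$ can be chosen without
zeros in $D$.

The bound on the type follows from the second relation, and the other claims
are preserved under multiplication. It is therefore enough to treat two cases.

First let $g=p-p_0$, and put $c^2=\inf_{p\in\mathbb R}|p-p_0|^2/\omega^2$.
The polynomial $gg^\sharp-c^2\omega^2$ is non-negative, and it has a real zero
or is constant. It is thus the square of a real polynomial $X$, and we take
$Y=\pm c$. The product $(X+ic\varpi)(X-ic\varpi)=gg^\sharp$ has at most one
simple zero in $D$, so one of the signs gives no zero there.

Next let $g$ have no zeros in $|p|\le2m_0$. In this disc write
$g=e^{\ell_1+i\ell_2}$, with $\ell_{1,2}$ analytic and real on the real axis.
In the annulus $m_0<|p|<2m_0$, split the Laurent series as
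$\ell_2/\varpi=h_++h_-$, where $h_-$ contains the negative powers.
For $|p|>m_0$ put
\begin{equation}
r=e^{-i\varpi h_-},\qquad X=\frac{gr+g^\sharp r^\sharp}{2},\qquad
Y=\frac{gr-g^\sharp r^\sharp}{2i\varpi}.
\end{equation}
In the annulus, $X=e^{\ell_1}\cos(\varpi h_+)$ and
$Y=e^{\ell_1}\sin(\varpi h_+)/\varpi$. These are even in $\varpi$, so they
extend analytically to the disc. There $X+i\varpi Y$ is an exponential and has
no zeros. This proves the claims.

\subsection{Construction of the propagator}

Let $n\not\equiv0$ satisfy Eq.~(\ref{range}). We use Akhiezer's
theorem~\cite{Boas}. It states that an entire function of type at most $2T$,
non-negative and polynomially bounded on the real axis, equals $gg^\sharp$,
where $g$ has type at most $T$ and no zeros in the open upper half-plane.
Applying this theorem and Eq.~(\ref{fact}) to $\omega^2n$ gives functions
$w,u_2$ that satisfy the first of Eqs.~(\ref{squares}).

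By the Phragm\'en-Lindel\"of principle, $n$ is bounded in a strip around the
real axis, and so it is uniformly continuous. Being integrable, it tends to
zero. Hence $1-n$ has finitely many real zeros, and $\log(1-n)\in L^2$.
Now factor $\omega^2(1-n)=gg^\sharp$. Multiplying $g$ by
$e^{i(c_1p+c_2)}$ with suitable real constants, we can write its canonical
factorization~\cite{Koosis} in the upper half-plane as
\begin{equation}
g=(p+im_0)\,e^{-ipT}e^{K(p)},\qquad
K(p)=\frac1{2\pi i}\int\frac{\log(1-n(q))}{q-p}\,dq .
\end{equation}
The type remains at most $T$, because the growth rates of $g$ along the two
imaginary directions add up to at most $2T$. On the real axis $K\in L^2$ and
${\rm Re}\,K\le0$, so $e^K-1\in L^2$. Equation~(\ref{fact}) for this $g$
defines $z=X$ and $u_0=Y$.

At $p=im_0$, Eqs.~(\ref{squares}) give $w^2+z^2=0$. We choose the sign of $w$
so that $z=-iw$ there. Then
\begin{equation}
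u_1=\frac{pw+m_0z}{\omega^2},\qquad u_3=\frac{pz-m_0w}{\omega^2}
\end{equation}
are real entire functions of type at most $T$, and $\sum_\mu u_\mu^2=1$.
On the real axis $|u_2|\le\sqrt n$ and $|u_1|\le\sqrt n+m_0/\omega$, so both
are in $L^2$. For large real $p$,
\begin{equation}
u_0-iu_3=-\frac{i\,g\,r}{\varpi}+O(1/|p|).
\end{equation}
This differs from $e^{i\theta_e/2}e^{-ipT}$ by an $L^2$ function, where we
define $e^{i\theta_e/2}=-ir(\infty)$. By the Paley-Wiener theorem, the functions
\begin{equation}
a=e^{-i\theta_e/2}(u_0-iu_3),\qquad b=e^{i\theta_e/2}(u_2-iu_1)
\end{equation}
have the form (\ref{pair}). For later use, note that $z+i\varpi u_0$ can be
chosen without zeros in $D$. The last sum in Eq.~(\ref{trace}) is then absent.

\subsection{Layer peeling}

It remains to show that every pair of the form (\ref{pair}) comes from some
$m\in L^2(0,T)$. Put $E=\|A\|_2^2+\|B\|_2^2$. Take a trial mass $m$ on a final
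layer of length $\delta\le T$, with pair $(a_m,b_m)$ and densities $A_m,B_m$.
Removing the layer leaves
\begin{equation}
a_1=a_m^\sharp a+b_m^\sharp b,\qquad b_1=a_mb-b_ma .
\end{equation}
The density of $b_1$ vanishes for $s>T-\delta$ if
\begin{equation}
B_m(\sigma)=B(T-\delta+\sigma)+(A_m*B-B_m*A)(T+\sigma),\qquad|\sigma|\le\delta .
\end{equation}
The linear part of $B_m(\sigma)$ is $-\frac i2m(\frac{\sigma+\delta}{2})$, with
time measured from the start of the layer. On the ball $\|m\|_2\le2\sqrt E$,
all the other terms have Lipschitz constant $O(\sqrt\delta)$ in $L^2$.
This follows from Young's inequality and $\|m\|_1\le\sqrt\delta\,\|m\|_2$.
The contraction principle gives a solution for $\delta\le\delta_0$, where
$\delta_0$ depends only on an upper bound for $E$.

We now have $b_1(iy)=O(e^{(T-\delta)y})$ as $y\to+\infty$. Unitarity gives
\begin{equation}
a_ma_1=a+b_m^\sharp b_1,\qquad
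ab_1^\sharp=a_1b^\sharp-b_m^\sharp,\qquad
aa_1^\sharp=a_m-b_1b^\sharp .
\end{equation}
Since $a(iy)\sim e^{Ty}$ and $a_m(iy)\sim e^{\delta y}$, the same bound follows
for $a_1$, $b_1^\sharp$ and $a_1^\sharp$. By the Paley-Wiener theorem,
$(a_1,b_1)$ has the form (\ref{pair}) with $T$ replaced by $T-\delta$.

Finally, Plancherel's theorem and unitarity give
$\pi E=\int{\rm Re}(1-e^{ipT}a)\,dp$. Insert $a=a_ma_1-b_m^\sharp b_1$.
The four functions
\begin{equation}
e^{ip\delta}a_m-1,\quad e^{ip(T-\delta)}a_1-1,\quad
e^{ip\delta}b_m^\sharp,\quad e^{ip(T-\delta)}b_1
\end{equation}
belong to the Hardy space $H^2$ of the upper half-plane, so the product of any
two has zero integral. Therefore $E=E_m+E_1$, and $E_1\le E$. We can thus repeat
the step with a fixed $\delta=T/N$. After $N$ steps the remaining pair is
$(1,0)$. This completes the proof of Result 1.

\section{Optimality of the exponents}

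\subsection{The constant $\pi$}
\label{app-pi}

For $kT\ge10$, define $\eta\ge1$ by $2\eta+8\eta^{1/3}=kT$. Consider the real
function
\begin{equation}
\varphi(\rho)=\int_{-1}^1h(x)e^{i\rho x}dx,\qquad
h(x)=\Big(\frac{1-x}{1+x}\Big)^{i\eta}.
\end{equation}
It has $\varphi(0)=2\pi\eta/\sinh\pi\eta$ and $\int\varphi^2d\rho=4\pi$.
Integrating the derivative of $(1-x^2)he^{i\rho x}$ gives the Coulomb equation
\begin{equation}
\rho\varphi''+2\varphi'+(\rho-2\eta)\varphi=0 . \label{coulomb}
\end{equation}
Since $(\rho^2\varphi')'=\rho(2\eta-\rho)\varphi$, the first positive critical
point $\rho_*$ of $\varphi$ exceeds $2\eta$. Put $d=4\eta^{1/3}$. On
$[2\eta+d,2\eta+2d]$ we have $1-2\eta/\rho\ge d/6\eta>(\pi/d)^2$, so Sturm's
comparison theorem gives a zero of $\rho\varphi$ there. Hence
$2\eta<\rho_*<kT$.

Equation~(\ref{coulomb}) also gives
\begin{equation}
\frac{d}{d\rho}\Big[\varphi^2+\frac{\rho}{\rho-2\eta}\varphi'^2\Big]
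=\frac{6\eta-4\rho}{(\rho-2\eta)^2}\,\varphi'^2 .
\end{equation}
The bracket increases for $\rho<0$ and decreases for $\rho>2\eta$. Thus
$|\varphi|\le\varphi(0)$ for $\rho\le0$, and $|\varphi|\le\varphi(\rho_*)$ on
the whole real axis.

To bound $\varphi(\rho_*)$ from below, fix a smooth real function $q$ with unit
integral, supported in $|x|<1/2$. The Fourier transform of $hq$ has $L^1$ norm
at most $C(\|hq\|_2+\|(hq)'\|_2)=O(\eta)$. Parseval's formula for
$\int h\,\overline{hq}\,dx=1$ then gives $\varphi(\rho_*)\ge{\rm const}/\eta$.

Now put
\begin{equation}
\psi(p)=\frac{\varphi(\rho_*p/k)}{\varphi(\rho_*)},\qquad n=\psi^2 .
\label{psi}
\end{equation}
This satisfies Eq.~(\ref{range}), with $n(k)=1$ and
$\epsilon\le C\eta^4e^{-2\pi\eta}$. Result 1 gives the converse in Result 3.
For finite number and energy densities, multiply $n$ by $(\sin x/x)^4$ with
$x=p/k-1$. This lengthens the motion only by $2/k$.

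\subsection{The constant $c_*$}
\label{app-c}

Set $m_0=1$, take $k=\kappa_*$ in Eq.~(\ref{psi}), and let $T\to\infty$.
We write $G=G_{\kappa_*}$. The proof of Eq.~(\ref{major}) applies to $\psi^2$
without the factor $\Pi$. It gives $|\psi|\le e^{TG+o(T)}$ on compact sets.
Since $G\le0$ on the slit $[0,i]$, both $\psi$ and, by Cauchy's estimate,
$\psi'$ are at most $e^{o(T)}$ there.

We also need a lower bound on $|\psi(i)|$. If $\varphi(\rho_0)=0$, then
$F(s)=s\varphi(\rho_0s)$ satisfies
\begin{equation}
\rho_0^2\int_0^1|F|^2ds-2\eta\rho_0\int_0^1\frac{|F|^2}{s}ds
-\int_0^1|F'|^2ds=0 .
\end{equation}
This quadratic equation has a positive discriminant, so all the zeros are
real. By Hadamard's product, $R=\psi'/(T\psi)$ has ${\rm Im}\,R\le0$ in the
upper half-plane. It follows that $|\psi(iy)|$ increases with $y$, and the
Schwarz-Pick lemma gives $|R'|\le|R|/{\rm Im}\,p$.
Equation~(\ref{coulomb}) reads
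\begin{equation}
R^2+\frac{R'+2R/p}{T}=\frac{\kappa_*}{p}-1+o(1).
\end{equation}
Hence $R\to1/\zeta$ uniformly on $[iy_0,i]$ for each $y_0>0$, and
\begin{equation}
\log|\psi(i)|\ge\log\psi(0)+T[G(i)-G(iy_0)]+o(T).
\end{equation}
Here $\log\psi(0)=TG(0)+o(T)$ and $G(i)=0$. Letting $y_0\to0$, we find that
$M_1=|\psi(i)|$ satisfies $\log M_1=o(T)$.

Fix $\delta>0$, put $\lambda=e^{-\delta T}$ and $\vartheta=\arg\psi(i)$, and
consider
\begin{equation}
n(p)=\lambda\,\frac{(p\cos\vartheta+\sin\vartheta)^2}{p^2+1}\,\psi(p)^2 .
\end{equation}
This satisfies Eq.~(\ref{range}), and $\omega^2n=-\lambda M_1^2$ at $p=i$.
Since $1-y_x\le x^2$, there is a constant $M_2\le e^{o(T)}$ such that
\begin{equation}
|1-n(iy_x)|\ge1-\lambda M_2+\lambda M_1^2/x^2 .
\end{equation}
For large $T$, the slit integral in Eq.~(\ref{trace}) is therefore at least
$\sqrt\lambda\,M_1\log2-2\lambda M_2$. The integral over the real axis is at
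most $\lambda e^{o(T)}$, which is smaller. Choose the motion of
Appendix~\ref{app-inverse} that has no zeros $\varpi_j$. By Eq.~(\ref{trace}),
it satisfies the condition (\ref{rms}).

For this motion $\epsilon\le\lambda e^{-c_*T+o(T)}$. Bernstein's inequality gives
$\psi\ge1/2$ for $|p-\kappa_*|\le1/(2T)$, so $J\ge\lambda e^{-o(T)}$.
If Eq.~(\ref{cbound}) held with a constant $c$, we would obtain
$c_*+\delta\le c+\pi\delta$. Since $\delta$ is arbitrary, $c\ge c_*$.

\section{An exactly exclusive rotation}
\label{app-exact}

\subsection{A convergent expansion}

Set $m_0=1$, $f=-\dot\theta/2$ and $v=p/\omega$. We write
Eq.~(\ref{rotframe}) in the interaction picture and in the eigenbasis of $H_0$,
and multiply the upper component by $\omega$. The Hamiltonian becomes
\begin{equation}
f(t)\begin{pmatrix}v&-e^{2i\omega t}\\-(1-v^2)e^{-2i\omega t}&-v\end{pmatrix}.
\end{equation}
Let ${\cal S}(f)$ be its propagator from $-\infty$ to $\infty$, and write
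${\cal S}_{12}=i{\cal B}$. Then $n=|{\cal B}|^2/\omega^2$. We use the transform
$\tilde g(\omega)=\int g(t)e^{2i\omega t}dt$. If $f=\dot F$ with
$F(\pm\infty)=0$, the first two terms of the Dyson series are
\begin{equation}
{\cal B}=\tilde f+2p\,\widetilde{F^2}+\cdots . \label{second}
\end{equation}

We work in the space $W$ with the norm
$\|g\|=\sum_{j\in\mathbb Z}\|g\|_{L^2(j,j+1)}$. It is contained in
$L^1\cap L^2$, and $\|g_1*g\|\le2\|g_1\|_1\|g\|$. Let $\mathfrak A$ be the Wiener
algebra, consisting of constants plus transforms of $L^1$ functions. It acts
boundedly on $W$ by convolution.

For either helicity, extend $v=\pm\sqrt{1-\omega^{-2}}$ to an even function of
$\omega$ that vanishes for $|\omega|<1$. Both $1-|v|$ and its derivative are in
$L^{3/2}$. The Hausdorff-Young and H\"older inequalities then give
$v\in\mathfrak A$.

The Dyson term of order $j$ in ${\cal B}$ is a sum of at most $2^j$ terms.
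Each is a product of fewer than $j$ factors $v$ or $1-v^2$ with an integral
\begin{equation}
\int_{t_1<\dots<t_j}f(t_1)\cdots f(t_j)\,e^{2i\omega\sum_l\varepsilon_lt_l}\,d^jt ,
\end{equation}
where the $\varepsilon_l\in\{0,\pm1\}$ are not all zero. This integral is the
transform of a function dominated by a convolution of copies of $|f(\pm t)|$,
times a power of $\|f\|_1$. The term is therefore the transform of a $j$-linear
map into $W$ of norm at most $C^j$. On a small ball of $W$ we obtain
\begin{equation}
{\cal B}(f)=\tilde f+\widetilde{{\cal N}(f)},
\end{equation}
where ${\cal N}$ is a convergent power series that starts at second order.
In the same way, all the entries of ${\cal S}$ are convergent series with
values in $\mathfrak A$.

We must keep $f$ real. Choose a smooth real step $\Theta(\omega)$, equal to $0$
for $\omega\le0$ and to $1$ for $\omega\ge1$. Let $Pg$ be twice the real part of
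the inverse transform of $\Theta\tilde g$. Then
\begin{equation}
\widetilde{Pg}=\tilde g\quad(\omega\ge1),\qquad \int Pg\,dt=0 .
\end{equation}
The operator $P$ is bounded on $L^2$, and its kernel decreases rapidly away
from the origin. It is therefore bounded on $W$.

\subsection{Weak production}

Choose a real Schwartz function $F_0$ whose transform is even, positive for
$|\omega|<1$, and zero elsewhere. With ${\cal N}$ taken for the unwanted
helicity, consider the equation
\begin{equation}
f_*=\lambda\dot F_0-P{\cal N}(f_*).
\end{equation}
For small $\lambda$, the contraction principle gives a real solution
$f_*=\lambda\dot F_0+O(\lambda^2)$ with $\int f_*dt=0$. For the unwanted helicity
and all $\omega\ge1$, we have ${\cal B}(f_*)=-2i\omega\lambda\tilde F_0=0$.

The first term of Eq.~(\ref{second}) is the same for both helicities.
Subtracting the two series, we find for the wanted helicity
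\begin{equation}
{\cal B}(f_*)=4\lambda^2k\,\widetilde{F_0^2}+O(\lambda^3).
\end{equation}
The function $\widetilde{F_0^2}\propto\tilde F_0*\tilde F_0$ is positive for
$|\omega|<2$. Thus $f_*$ is exactly exclusive, and its spectrum satisfies
$\max\sqrt{n_*}\ge c\lambda^2$ with $c>0$ independent of $\lambda$.

\subsection{Strong production}

We repeat this motion $N=\lceil2/(c\lambda^2)\rceil$ times. For a large even
integer $L$, divide the time axis into cells $I_j=[jL-L/2,\,jL+L/2]$ with
$j=1,\dots,N$, extending the first and last cells to infinity. Let $1_j$ be the
indicator function of $I_j$, so that $\|g\|=\sum_j\|1_jg\|$. Put
\begin{equation}
f=f_L+h,\qquad f_L=\sum_j1_j(t)f_*(t-jL).
\end{equation}
Then ${\cal S}(f)={\cal S}(1_Nf)\cdots{\cal S}(1_1f)$, and the expansion above
applies to each factor when $h$ is small. We seek a real $h$ that restores exact
exclusiveness. Below, $o(1)$ refers to $L\to\infty$ at fixed $\lambda$, and the
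constants in $O(\cdot)$ are independent of $\lambda$ and $L$.

Consider the unwanted helicity. We restrict all transforms to $\omega\ge1$ and
use the quotient norms. Since ${\cal B}(f_*)=0$ and $\int f_*dt=0$, we have
${\cal S}(f_*)={\rm diag}(\alpha^{-1},\alpha)$ with $\alpha=1+O(\lambda^2)$ in
$\mathfrak A$. At $h=0$, each factor differs from this matrix by $o(1)$.
Hence ${\cal B}(f_L)=o(1)$. In operator norm, the derivative of ${\cal B}$ at
$f_L$ is ${\cal L}+O(\lambda)+o(1)$, where
\begin{equation}
{\cal L}h=\sum_j\alpha_j\,\widetilde{1_jh},\qquad \alpha_j=\alpha^{2j-N-1}.
\end{equation}
Because $N\lambda^2$ is bounded, $\alpha_j^{\pm1}=O(1)$ and
$\alpha_{j+1}-\alpha_j=O(\lambda^2)$.

The operator ${\cal L}$ has an approximate right inverse. Given $g\in W$, put
$h=\sum_lh_l$ with $h_l=P\alpha_l^{-1}(1_lg)$. Then $h$ is real,
$\|h\|=O(\|g\|)$, and
\begin{equation}
{\cal L}h-\tilde g=\sum_{j,l}(\alpha_j-\alpha_l)\,\widetilde{1_jh_l}.
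\end{equation}
The terms with $|j-l|=1$ add up to $O(\lambda^2)\|g\|$. The terms with
$|j-l|\ge2$ add up to $o(1)\|g\|$, because $P$ and $\alpha_l^{-1}$ are norm limits
of operators whose kernels have compact support.

Now fix $\lambda$ small and take $L$ large. The second derivative of
${\cal B}(f_L+h)$ is bounded on a small ball, and both the ball and the bound
are independent of $L$. We apply the approximate inverse repeatedly to the
remaining error, as in Graves' theorem~\cite{Graves}. Each step at least halves
the error. The iteration converges to a real $h=o(1)$ with
${\cal B}(f_L+h)=0$. Thus $n_k^+=0$ for every $k$.

For the wanted helicity, let $S_*$ be the unitary interaction-picture propagator
of $f_*$ in the eigenbasis of $H_0$. Up to diagonal phases and a uniform error
$o(1)$, the full propagator is $(e^{-i\omega L\sigma_3}S_*)^N$. At momenta where
the diagonal entries of $e^{-i\omega L\sigma_3}S_*$ are real, this gives
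\begin{equation}
n_k^-=\sin^2\big(N\arcsin\sqrt{n_*(k)}\big)+o(1).
\end{equation}
These momenta become dense as $L\to\infty$. The argument of the sine is
continuous, vanishes at $k=0$, and reaches $2$. It therefore passes through
$\pi/2$, and $\max_kn_k^-\to1$. Finally, ${\cal B}$ is square integrable in
$\omega$, so the number density is finite. This proves Result 6.

\end{document}
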